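\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dist}{\mathsf d}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Entropy gaps for noisy random walks]{Entropy gaps for noisy random walks with applications to the dimension of harmonic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a non-elementary probability measure with finite first moment on a hyperbolic group $\Ga$. Resampling each step of the $\mu$-random walk with probability $\rho$ gives a pair of correlated walks, with harmonic measure $\nu_\rho$ on $\partial\Ga\times\partial\Ga$. We prove that $\dim\nu_\rho<\dim\nu_1$ for every $\rho<1$, answering a question of B\'enard and Tanaka. The underlying strict inequality for asymptotic entropy holds on acylindrically hyperbolic groups. For symmetric finitely supported walks on hyperbolic groups with infinite abelianization, we also find the order of the gap:
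$$\dim\nu_1-\dim\nu_\rho\asymp(1-\rho)^4 .$$
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Ga$ be a word hyperbolic group with word length $|\cdot|$ and Gromov boundary $\partial\Ga$. Let $\mu$ be a probability measure on $\Ga$ with finite first moment. We assume that $\mu$ is \emph{non-elementary}, that is, the semigroup generated by its support contains two loxodromic elements with disjoint pairs of fixed points. Let $X_n=x_1\cdots x_n$, where the $x_i$ are independent with law $\mu$, and let $\mu_n$ be the law of $X_n$. The drift and the asymptotic entropy are
$$\ell=\lim_{n\to\infty}\frac{\E|X_n|}{n}\quad\text{and}\quad h(\mu)=\lim_{n\to\infty}\frac{H(\mu_n)}{n},$$
where $H$ is the Shannon entropy. The walk converges to $\partial\Ga$, and the law $\nu$ of its limit has dimension $h(\mu)/\ell$ for the quasi-metric $e^{-(\xi\cdot\eta)_e}$ (see \cite{BHM11}, \cite{Tan19}).

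\subsection*{Dimension drop under noise.}
Fix $\rho\in[0,1]$. Following Benjamini and Brieussel \cite{BB23}, let $y_i$ be a fresh sample from $\mu$ with probability $\rho$ and let $y_i=x_i$ otherwise, independently for each $i$. Set $Y_n=y_1\cdots y_n$. Then $(X_n,Y_n)$ is the random walk on $\Ga\times\Ga$ with step distribution
$$\pi^\rho=\rho\,\mu\otimes\mu+(1-\rho)\,\mu_{\mathrm{diag}} .$$
Let $\nu_\rho$ be the law of its limit in $\partial\Ga\times\partial\Ga$, so that $\nu_1=\nu\otimes\nu$. Tanaka \cite[Theorem 3.1]{Tan24} proved that $\nu_\rho$ is exact dimensional for the maximum of the two quasi-metrics, with
\begin{equation}\label{dim}
\dim\nu_\rho=\frac{h(\pi^\rho)}{\ell}.
\end{equation}
One always has $h(\pi^\rho)\le h(\pi^1)=2h(\mu)$. B\'enard and Tanaka \cite[Section 1.1]{BT25} asked whether $\dim\nu_\rho<\dim\nu_1$ for all $\rho<1$. We show that this is so.

\begin{theorem}\label{main1}
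Let $\mu$ be a non-elementary probability measure with finite first moment on a word hyperbolic group. Then
$$\dim\nu_\rho<\dim(\nu\otimes\nu)\quad\text{for all }0\le\rho<1.$$
\end{theorem}

\begin{remark}
The inequality was known for $\rho$ close to $0$, by continuity of the entropy at $\rho=0$ (\cite{BB23}, \cite{Tan24}). B\'enard and Tanaka \cite{BT25} showed that the measures $\nu_\rho$ are pairwise singular if $\mu$ has an exponential moment and some homomorphism $\Ga\to\R$ has $\mu$-mean zero without vanishing on $\supp\mu$. Singularity does not by itself give a drop in dimension, which requires the information shared by $X_n$ and $Y_n$ to grow linearly in $n$.
\end{remark}

\subsection*{Acylindrically hyperbolic groups.}
We obtain Theorem \ref{main1} from \eqref{dim} and the following result on the mutual information $I(X_n;Y_n)$.

\begin{theorem}[Entropy gap]\label{main2}
Let $\Ga$ be a countable group which acts acylindrically on a hyperbolic Cayley graph $\operatorname{Cay}(\Ga,S)$, where $S$ may be infinite. Let $\mu$ be non-elementary with finite first moment for this action. Then for every $0\le\rho<1$,
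$$\liminf_{n\to\infty}\frac1n I(X_n;Y_n)>0 .$$
In particular, if $H(\mu)<\infty$, then $h(\pi^\rho)<2h(\mu)$.
\end{theorem}

Every acylindrically hyperbolic group has a non-elementary action of this kind \cite[Theorem 1.2]{Osi16}. On a finitely generated group, a finite first moment for a finite generating set implies both a finite first moment for $S$ and finite entropy. Hence:

\begin{corollary}
Let $\Ga$ be a finitely generated acylindrically hyperbolic group, such as the mapping class group of a closed hyperbolic surface or $\operatorname{Out}(F_k)$ with $k\ge2$. If $\mu$ has finite first moment and its support generates $\Ga$ as a semigroup, then $h(\pi^\rho)<2h(\mu)$ for all $\rho<1$.
\end{corollary}

\subsection*{The order of the gap.}
For finitely supported $\mu$, a single pair of steps shares information of order $(1-\rho)^2$. Much less survives in the products.

\begin{theorem}[Quartic law]\label{main3}
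Let $\mu$ be a finitely supported probability measure on a countable group $\Ga$.
\begin{enumerate}
\item Suppose that $\Ga$ is word hyperbolic, that $\mu$ is non-elementary, and that some homomorphism $\varphi:\Ga\to\R$ has $\mu$-mean zero and is not identically zero on $\supp\mu$. Then there is $c>0$ such that
$$2h(\mu)-h(\pi^\rho)\ge c\,(1-\rho)^4\quad\text{for all }\rho\in[0,1].$$
\item Suppose that $\mu_k(e)>0$ for some $k\ge1$. Then there is $C>0$ such that
$$2h(\mu)-h(\pi^\rho)\le C\,(1-\rho)^4\quad\text{for all }\rho\in[0,1].$$
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\Ga$ be a non-elementary hyperbolic group with infinite abelianization, such as a free or surface group. If $\mu$ is symmetric with finite generating support, then
$$\dim\nu_1-\dim\nu_\rho\asymp(1-\rho)^4 .$$
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The hypothesis in Theorem \ref{main3}(2) cannot be omitted. If $\supp\mu$ is the basis of a free semigroup of rank at least two, then the gap equals $I(x_1;y_1)\asymp(1-\rho)^2$.
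\item We do not determine the order of the gap when no homomorphism as in Theorem \ref{main3}(1) exists.
\item Theorems \ref{main2} and \ref{main3} parallel two results on directed polymers in dimension $1+1$: the quenched and annealed free energies differ at every inverse temperature $\beta>0$ (Comets--Vargas \cite{CV06}), and their difference has exponent $4$ as $\beta\to0$ (Lacoin \cite{Lac10}).
\end{enumerate}
\end{remark}

\subsection*{On the proofs.}
The geodesic from $e$ to $X_n$ records much of the trajectory, but not the times at which its points were visited. To detect correlation between two such geodesics, one must specify which of their segments were produced at the same time. Both lower bounds come from showing that this costs less entropy than the correlation provides.

For Theorem \ref{main2}, we cut the walk into blocks of a large length $L$ and evaluate on each block a function $\Phi_L=e^{itF}$, where $F$ is a quasimorphism. We tune $F$ and $t$ so that $\Phi_L$ keeps a definite correlation under noise, yet barely changes when an end of the block moves by a small fraction of $L$. By the law of large numbers, locating the blocks to this accuracy costs $o(1)$ entropy per block.

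For Theorem \ref{main3}(1), put $\e=1-\rho$. As in \cite{BT25}, we read $\varphi$ along the geodesics by means of first passage times. A pair of matched segments of length $L$ yields information of order $\e^2$. The matched pairs lie in a tube in $\Z^2$, which has to be recentered only once every $L^2$ steps. The net gain per step is therefore $c\e^2/L-C/L^2$, and we take $L\asymp\e^{-2}$. This choice of scales is borrowed from the coarse graining in \cite{Lac10}. For Theorem \ref{main3}(2), we erase some trivial steps of each walk. The resulting likelihood ratio is a polymer partition function, to which we apply the second moment method (cf. \cite{Bol89}).

\subsection*{Organization.}
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and gives a lower bound for mutual information.
\item Section \ref{sec:gap} reduces Theorem \ref{main2} to two propositions, which are proved in Sections \ref{sec:char} and \ref{sec:read}.
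\item Sections \ref{sec:tubes} and \ref{sec:upper} contain the two halves of Theorem \ref{main3}. They do not use Sections \ref{sec:gap}--\ref{sec:read}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $\e=1-\rho$ throughout. Until the end of Section \ref{sec:read}, $\Ga$, $S$ and $\mu$ are as in Theorem \ref{main2}.

\subsection*{Geodesics.}
Let $\dist$ be the word metric of $S$, let $|g|=\dist(e,g)$, and let
$$(g\cdot h)_x=\tfrac12\big(\dist(x,g)+\dist(x,h)-\dist(g,h)\big).$$
Choose $\delta$ such that geodesic triangles are $\delta$-thin. For each $g\in\Ga$, fix a geodesic from $e$ to $g$. Let $g[s]$ be its point at distance $s$ from $e$, with $g[s]=g$ for $s\ge|g|$. For $x\in\Ga$, the geodesics to $x$ and to $g$ are $\delta$-close at distance $(x\cdot g)_e=|x|-(e\cdot g)_x$ from $e$. Hence
\begin{equation}\label{close}
\dist(x,g[s])\le2(e\cdot g)_x+\big||x|-s\big|+\delta\quad\text{for all }s\ge0 .
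\end{equation}

\subsection*{The two-sided walk.}
By Maher--Tiozzo \cite[Theorems 1.1 and 1.2]{MT18}, $X_n$ converges almost surely to a boundary point with non-atomic law, and $\ell>0$. By Kingman's theorem, $|X_n|/n\to\ell$ almost surely and in $L^1$.

Extend the steps to an independent sequence $(x_i)_{i\in\Z}$, with shift $T$, and define $X_i$ for all $i\in\Z$ by $X_0=e$ and $X_i=X_{i-1}x_i$. The limits of $X_i$ as $i\to\pm\infty$ are independent and non-atomic, hence distinct. It follows that
\begin{equation}\label{K}
K_k:=\sup_{i\le k\le j}(X_i\cdot X_j)_{X_k}=K_0\circ T^k
\end{equation}
is almost surely finite.

\subsection*{Mutual information.}
For discrete random variables $U$ and $U'$, the mutual information $I(U;U')$ is the relative entropy of their joint law with respect to the product of its marginals. If $H(\mu)<\infty$, then
\begin{equation}\label{rate}
\lim_{n\to\infty}\frac1nI(X_n;Y_n)=2h(\mu)-h(\pi^\rho).
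\end{equation}
The chain rule gives
\begin{equation}\label{chain}
I(U;U')\ge I\big((U,\Theta);(U',\Theta')\big)-H(\Theta)-H(\Theta').
\end{equation}
For an integer-valued random variable $U$ and $t>0$, Gibbs' inequality gives
\begin{equation}\label{gibbs}
H(U)\le t\,\E|U|+\log\sum_{m\in\Z}e^{-t|m|}.
\end{equation}
We call a random vector $Z\in\R^r$ \emph{$s$-subgaussian} if $\E e^{\langle v,Z\rangle}\le e^{s|v|^2/2}$ for all $v\in\R^r$.

\begin{lemma}\label{test}
On a common probability space, let $U,U'$ be discrete random variables, let $Z,Z'\in\R^r$ be bounded $s$-subgaussian vectors, and let $A$ be a random $r\times r$ matrix taking finitely many values, all of norm at most $\kappa$. Put $\hat Z=\E[Z\mid U]$ and $\hat Z'=\E[Z'\mid U']$. If
$$\E\langle\hat Z,A\hat Z'\rangle\ge\gamma\kappa sr\quad\text{for some }0\le\gamma\le1,$$
then $I(U;U')\ge\gamma^2r/4-H(A)$.
\end{lemma}

\begin{proof}
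Let $\lambda=\gamma/(2\kappa s)$, and consider the bounded function of $(U,U')$ given by
$$f=\log\sum_a\P(A=a)\,e^{\lambda\langle\hat Z,a\hat Z'\rangle}.$$
Let $\E_0$ denote expectation when $(U,Z)$ and $(U',Z')$ are made independent. The Donsker--Varadhan inequality states that $I(U;U')\ge\E f-\log\E_0e^f$. Keeping only the term $a=A$ gives $\E f\ge\gamma^2r/2-H(A)$.

Let $G$ be an independent standard Gaussian vector in $\R^r$. For each $a$, Jensen's inequality and the subgaussian bounds give
\begin{align*}
\E_0e^{\lambda\langle\hat Z,a\hat Z'\rangle}&\le\E_0e^{\lambda\langle Z,aZ'\rangle}\le\E e^{s\lambda^2\kappa^2|Z'|^2/2}=\E e^{\lambda\kappa\sqrt s\langle G,Z'\rangle}\\
&\le\E e^{\gamma^2|G|^2/8}=(1-\gamma^2/4)^{-r/2}\le e^{\gamma^2r/4}.
\end{align*}
Thus $\log\E_0e^f\le\gamma^2r/4$.
\end{proof}

To check the hypothesis, we will use the following consequence of the Cauchy--Schwarz inequality. If $(U,Z)$ and $(U',Z')$ have the same law, then
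\begin{equation}\label{cs}
\E\langle\hat Z,A\hat Z'\rangle\ge\E\langle Z,AZ'\rangle-2\kappa\big(\E|Z|^2\cdot\E|Z-\hat Z|^2\big)^{1/2}.
\end{equation}

\section{The entropy gap}\label{sec:gap}

The first ingredient is a family of approximate characters which stay correlated under noise.

\begin{proposition}\label{char}
There are $c_0>0$ and $k_0\ge1$ such that for every large $L$, there is a function $\Phi=\Phi_L:\Ga\to\{z\in\mathbb C:|z|=1\}$ with the following properties:
\begin{enumerate}
\item for all $g,h\in\Ga$,
$$|\Phi(gh)-\Phi(g)\Phi(h)|\le L^{-1/2}\quad\text{and}\quad|\Phi(g)-1|\le2|g|L^{-1/2};$$
\item $\E\max_{0\le k\le m}|\Phi(X_k)-1|^2\le100\,m/L$ for all $m\ge1$;
\item $\E\big[\Phi(X_L)\overline{\Phi(Y_L)}\big]-|\E\Phi(X_L)|^2\ge c_0\e^{k_0}$ for all $\rho\in[0,1]$.
\end{enumerate}
\end{proposition}

Given $L$ and $n$, put $N=\lfloor n/L\rfloor-1$, and define $Z\in\mathbb C^N=\R^{2N}$ by
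$$Z_j=\Phi\big(X_{(j-1)L}^{-1}X_{jL}\big)-\E\Phi(X_L),\qquad1\le j\le N.$$
The second ingredient says that $X_n$ and a small amount of extra information almost determine $Z$.

\begin{proposition}\label{read}
Let $\eta>0$. For all large $L$, and all $n$ large in terms of $L$, there is a discrete random variable $\Theta$, depending on $x_1,\dots,x_n$ and on an independent auxiliary variable, such that
$$H(\Theta)\le\eta N\quad\text{and}\quad\E\big|Z-\E[Z\mid X_n,\Theta]\big|^2\le\eta N.$$
\end{proposition}

\subsection*{Proof of Theorem \ref{main2} assuming Propositions \ref{char} and \ref{read}.}
Fix $\rho<1$. Put $c=c_0\e^{k_0}\in(0,1]$ and $\eta=c^2/128$, and fix $L$ large enough for both propositions. Define $Z'$ and $\Theta'$ from the second walk in the same way as $Z$ and $\Theta$.

The $Z_j$ are independent and centered, so $Z$ and $Z'$ are $1$-subgaussian by Hoeffding's lemma. Moreover $\E|Z|^2\le N$, and $\E\langle Z,Z'\rangle\ge cN$ by Proposition \ref{char}(3). Take $U=(X_n,\Theta)$, $U'=(Y_n,\Theta')$ and $A=\operatorname{Id}$. By \eqref{cs},
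$$\E\langle\hat Z,\hat Z'\rangle\ge(c-2\sqrt\eta)N\ge cN/2 .$$
Lemma \ref{test} with $r=2N$ and $\gamma=c/4$ gives $I(U;U')\ge c^2N/32$. By \eqref{chain},
$$I(X_n;Y_n)\ge(c^2/32-2\eta)N=c^2N/64 .$$
Since $N/n\to1/L$, the first assertion follows. The second follows from \eqref{rate}. \qed

\section{Approximate characters}\label{sec:char}

In this section we prove Proposition \ref{char}. Recall that $F:\Ga\to\R$ is a \emph{quasimorphism} if its \emph{defect} $\sup_{g,h}|F(gh)-F(g)-F(h)|$ is finite.

\subsection*{Counting quasimorphisms.}
Let $W\ge1$ be an integer and $w$ an oriented path of length at least $2W$ in the Cayley graph. Set
$$c_w(g)=|g|-\min_\alpha\big(|\alpha|-W|\alpha|_w\big),$$
where $\alpha$ ranges over paths from $e$ to $g$, and $|\alpha|_w$ is the maximal number of non-overlapping translates of $w$ in $\alpha$. Clearly $0\le c_w(g)\le|g|$. Fujiwara \cite[Section 3]{Fuj98} showed that $c_w-c_{w^{-1}}$ is a quasimorphism and that every minimizing path is a $(2,4W)$-quasi-geodesic (see also \cite{BF02}).

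Acylindricity enters only through the following fact (\cite[Proposition 6]{BF02}, \cite[Section 6.1]{DGO17}). A loxodromic element $a$ lies in a maximal virtually cyclic subgroup $E(a)$, and:
\begin{itemize}
\item[$(*)$] for each $C$ there is $C'$ such that, if a subset of $y\langle a\rangle$ of diameter at least $C'$ lies in the $C$-neighborhood of $y'\langle a\rangle$, then $yE(a)=y'E(a)$.
\end{itemize}
The next lemma adapts a construction of Bestvina--Fujiwara \cite{BF02} to positive words.

\begin{lemma}\label{qm}
There are $g_0,g_1,g_2$ in the semigroup generated by $\supp\mu$ and quasimorphisms $F_1,F_2$ such that $|F_i(g)|\le|g|$ for all $g$, and for all $k\ge1$,
$$F_i(g_i^{2k})\ge k\quad\text{and}\quad F_i(g_j^k)=0\ \text{ for }j\ne i.$$
\end{lemma}

\begin{proof}
By ping-pong, the semigroup contains a basis $a,b$ of a quasi-isometrically embedded free subgroup. In particular $b\notin E(a)$. For a reduced word $v$ in $a,b$, the prefixes of $v$ form a quasi-geodesic $P(v)$ with uniform constants. Call its $b^{\pm1}$-steps \emph{corners}, and its maximal segments without corners \emph{runs}. For a large integer $p$, put
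$$g_0=a,\qquad g_1=ba^pba^{2p}ba^{3p},\qquad g_2=ba^{4p}ba^{5p}ba^{6p}.$$
In this proof, ``bounded'' means bounded independently of $p$ and $k$.

By the Morse lemma, $|g_i^{2k}|\ge k(|g_i^2|-C_0)$ for a bounded integer $C_0\ge0$. Put $W=C_0+1$. For $i=1,2$, let $w_i$ be a geodesic from $e$ to $g_i^2$, and let $F_i=c_{w_i}-c_{w_i^{-1}}$. Concatenating $k$ translates of $w_i$ shows that $c_{w_i}(g_i^{2k})\ge k$. It remains to prove that, for large $p$, the inequality $c_{w_i^{\pm1}}(g_j^k)>0$ forces the sign to be $+$ and $j=i$.

If this inequality holds, a translate of $w_i^{\pm1}$ is a subpath of a $(2,4W)$-quasi-geodesic from $e$ to $g_j^k$. By the Morse lemma, a translate $P'$ of $P(g_i^{\pm2})$ follows a subpath of $P=P(g_j^k)$ at bounded distance and in the same direction.

Consider a corner of either path, joining $y$ and $yb$, such that long segments on both sides of it follow the other path. If it were far from all corners of the other path, both segments would follow a single run. Then $(*)$ would give $yE(a)=ybE(a)$, which is false. So such a corner lies at bounded distance from a corner of the other path.

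This applies to the five corners of $P'$ which have a run on each side, and then to every corner of $P$ lying between their partners. Distinct corners of one path are at distance at least a constant multiple of $p$. For large $p$, these five corners are therefore matched, in order, with five consecutive corners of $P$. In particular $j\ne0$.

The distances between consecutive matched corners agree up to a bounded error. Since $|a^m|/m$ has a positive limit, for large $p$ the four intervening runs have the same numbers of letters in $P'$ and in $P$. In $P'$ these numbers, divided by $p$, are $(2,3,1,2)$ or $(5,6,4,5)$ for the sign $+$, and $(2,1,3,2)$ or $(5,4,6,5)$ for the sign $-$. In $P$ they are consecutive terms of $1,2,3,1,2,3,\dots$ or of $4,5,6,4,5,6,\dots$. Hence the sign is $+$ and $j=i$.
\end{proof}

For a unit vector $\theta\in\R^2$, put $F_\theta=\theta_1F_1+\theta_2F_2$, so that $|F_\theta(g)|\le2|g|$. Fix $D\ge1$ which bounds the defects of all $F_\theta$ and satisfies $\P(2|x_1|\le D)\ge1/2$. We next apply Erd\H os's antichain argument \cite{Erd45}.

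\begin{lemma}\label{spread}
There is $c_1>0$ such that for all large $L$, all $\theta$, and an independent copy $\tilde X_L$ of $X_L$,
$$\P\big(|F_\theta(X_L)-F_\theta(\tilde X_L)|\ge c_1\sqrt L\big)\ge1/2 .$$
\end{lemma}

\begin{proof}
Taking suitable large even powers of $g_0,g_1,g_2$, we find $k$ and $h_0,h_1,h_2\in\supp\mu_k$ such that for every $\theta$, some $i\in\{1,2\}$ satisfies
$$|F_\theta(h_i)-F_\theta(h_0)|\ge4D+1.$$
Put $q=\min_j\mu_k(h_j)$ and write $\mu_k=\frac q2(\delta_{h_0}+\delta_{h_i})+(1-q)\mu'$. Cut the walk into $\lfloor L/k\rfloor$ blocks of length $k$ and a remainder. With probability tending to $1$, the number $m$ of blocks drawn from the first component is at least $qL/(2k)$.

Condition on the positions of these blocks and on all other factors. Switching one of them from $h_0$ to $h_i$ changes $F_\theta(X_L)$ by at least $1$, always in the same direction. So the choices for which $F_\theta(X_L)$ lies in a given half-open unit interval form an antichain in $\{0,1\}^m$. By Sperner's theorem, they have probability at most $m^{-1/2}$. Thus any interval of length $2c_1\sqrt L$ contains $F_\theta(X_L)$ with probability $O(c_1)+o(1)$, uniformly in $\theta$.
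\end{proof}

\subsection*{Proof of Proposition \ref{char}.}
We take $\Phi=e^{itF_\theta}$, where $\theta$ and $t$ depend on $L$.

\smallskip
\noindent\textbf{Choice of $\theta$.}
Let $Q_k=F_\theta(X_k)-\sum_{i=1}^kF_\theta(x_i)$. Changing one step changes $Q_k$ by at most $4D$, so $\Var Q_k\le4D^2k$ by the Efron--Stein inequality. Also $|Q_{k+l}-Q_k-Q_l\circ T^k|\le D$. Hence $\beta(\theta)=\lim\E Q_k/k$ exists, is linear in $\theta$, and satisfies $|\E Q_k-k\beta(\theta)|\le D$.

Define $\sigma=\sigma(\theta)>0$ by
\begin{equation}\label{sigma}
\frac{D^2}{\sigma^2}+\E\min\Big(1,\frac{F_\theta(x_1)^2}{\sigma^2}\Big)=\frac1L .
\end{equation}
The left side is continuous in $(\theta,\sigma)$ and decreases strictly from $\infty$ to $0$ in $\sigma$. So $\sigma$ is a continuous even function of $\theta$, and $\sigma\ge D\sqrt L$. Write $[u]_\sigma$ for the point of $[-\sigma,\sigma]$ nearest to $u$. The function $\theta\mapsto\beta(\theta)+\E[F_\theta(x_1)]_\sigma$ is continuous and odd on the circle. We fix a zero $\theta$ of it and write $F=F_\theta$.

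We will choose $t\in[0,1/\sigma]$. Property (1) holds for every such $t$, since $\sigma\ge D\sqrt L$.

\smallskip
\noindent\textbf{Property (2).}
By \eqref{sigma}, outside an event of probability at most $m/L$ we have $|F(x_i)|\le\sigma$ for all $i\le m$. In that case, for $k\le m$,
$$F(X_k)=\sum_{i=1}^k\big([F(x_i)]_\sigma-\E[F(x_i)]_\sigma\big)+\big(Q_k-k\beta(\theta)\big).$$
The sum is a martingale with variance at most $m\sigma^2/L$. The last term is within $3D$ of the martingale $\E[Q_m\mid x_1,\dots,x_k]-\E Q_m$, whose variance is at most $4D^2m\le4m\sigma^2/L$. By Doob's inequality,
$$\E\max_{k\le m}|\Phi(X_k)-1|^2\le\frac{4m}L+\frac3{\sigma^2}\Big(\frac{4m\sigma^2}L+\frac{16m\sigma^2}L+9D^2\Big)\le\frac{100m}L .$$

\smallskip
\noindent\textbf{Choice of $t$.}
We claim that for a constant $c_2>0$ independent of $L$, some $t\in[0,1/\sigma]$ satisfies
\begin{equation}\label{var}
1-|\E e^{itF(X_L)}|^2\ge c_2 .
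\end{equation}
Let $\xi,\tilde\xi$ be independent copies of a real random variable. Averaging $1-\cos t(\xi-\tilde\xi)$ over $t\in[0,1/\sigma]$ and using $1-\frac{\sin u}u\ge\frac17\min(1,u^2)$, we get
\begin{equation}\label{avg}
\max_{0\le t\le1/\sigma}\big(1-|\E e^{it\xi}|^2\big)\ge\frac17\,\E\min\Big(1,\frac{(\xi-\tilde\xi)^2}{\sigma^2}\Big).
\end{equation}
If $\sigma\le1000D\sqrt L$, then \eqref{var} follows from Lemma \ref{spread} and \eqref{avg} with $\xi=F(X_L)$.

Otherwise take $\xi=F(x_1)$. Since $\P(|\tilde\xi|\le D)\ge1/2$, equation \eqref{sigma} gives
$$\frac1L\le4\,\E\min\Big(1,\frac{(\xi-\tilde\xi)^2}{\sigma^2}\Big)+\frac{3D^2}{\sigma^2},$$
so the expectation on the right is at least $1/(8L)$. By \eqref{avg}, some $t\le1/\sigma$ satisfies $|\E e^{it\xi}|^2\le1-1/(56L)$. For this $t$,
$$|\E e^{itF(X_L)}|\le|\E e^{it\xi}|^L+t\sqrt{\Var Q_L}\le e^{-1/112}+\tfrac1{500}<1 .$$
This proves \eqref{var}.

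\smallskip
\noindent\textbf{Property (3).}
Regard $f=\Phi(X_L)$ as a function of $x_1,\dots,x_L$. Let $\omega_k$ be the squared norm of its part of degree $k$ in the Hoeffding decomposition, and let $f^{(i)}$ be obtained from $f$ by resampling $x_i$. Then \cite[Chapter 8]{OD14}
$$\E\big[\Phi(X_L)\overline{\Phi(Y_L)}\big]-|\E f|^2=\sum_{k\ge1}\e^k\omega_k,\qquad\sum_{k\ge1}k\omega_k=\frac12\sum_{i=1}^L\E|f-f^{(i)}|^2 .$$
Replacing $x_i$ by $\tilde x_i$ changes $F(X_L)$ by at most $|F(x_i)|+|F(\tilde x_i)|+4D$. By \eqref{sigma},
$$\E|f-f^{(i)}|^2\le8\,\E\min\Big(1,\frac{F(x_1)^2}{\sigma^2}\Big)+\frac{48D^2}{\sigma^2}\le\frac{48}L .$$
So $\sum k\omega_k\le24$, while $\sum_{k\ge1}\omega_k\ge c_2$ by \eqref{var}. With $k_0=\lceil48/c_2\rceil$ we obtain $\sum_{k=1}^{k_0}\omega_k\ge c_2/2$. This gives (3) with $c_0=c_2/2$. \qed

\section{Reading the blocks from a geodesic}\label{sec:read}

We now prove Proposition \ref{read}. With only a first moment, a prescribed point of the geodesic to $X_n$ may lie deep inside a long step of the walk. We avoid such points by averaging over a window.

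\begin{lemma}\label{window}
Fix $0<\zeta<1$ and put $V=\lfloor\ell\zeta L/2\rfloor$. Then
$$\limsup_{L\to\infty}\ \sup_{0\le j\le n-L}\ \frac1V\sum_{v=0}^{V-1}\E\Big|\Phi\big(X_n[\,|X_j|+v\,]\big)-\Phi(X_j)\Big|^2\le100\,\zeta,$$
where the supremum is over both $j$ and $n$.
\end{lemma}

\begin{proof}
Put $m=\lfloor\zeta L\rfloor$. Fix large constants $R_0$ and $R$, and call a time $k$ \emph{good} if $K_k\le R_0$, with $K_k$ as in \eqref{K}. If $0$ is good, let $G=|X_k|$ for the first good time $k\ge1$; otherwise let $G=0$. By the triangle inequality and Kac's formula, $\E G\le\E|x_1|<\infty$.

Let $\Omega_L$ be the event that $0$ is good and $|X_k|\ge V$ for some good $k\in[0,m]$. By the ergodic theorem, almost surely there is a good time in $[3m/4,m]$ for all large $m$. Since $|X_k|/k\to\ell$, we get $\P(\Omega_L)\to\P(K_0\le R_0)$.

Call $v\in\{0,\dots,V-1\}$ \emph{covered} if $\big||X_k|-v\big|\le R$ for some good $k\in[0,m]$. On $\Omega_L$, each $v$ satisfies $|X_k|\le v<|X_{k'}|$ for two consecutive good times $k<k'$ in $[0,m]$, and $|X_{k'}|-|X_k|\le G\circ T^k$. So the number of uncovered $v$ is at most $\sum_{k=0}^{m-1}(G\mathbf 1_{G>R})\circ T^k$. This sum has expectation $m\,\E[G\mathbf 1_{G>R}]$.

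Now apply these definitions to the sequence shifted by $T^j$. Suppose that $\Omega_L$ holds and that $v$ is covered by $k$. Then $K_j,K_{j+k}\le R_0$, and hence
$$\big||X_{j+k}|-|X_j|-v\big|\le R+2R_0\quad\text{and}\quad(e\cdot X_n)_{X_{j+k}}\le R_0 .$$
By \eqref{close}, $X_n[\,|X_j|+v\,]$ is within $R+4R_0+\delta$ of $X_{j+k}$. Proposition \ref{char}(1) gives
$$\Big|\Phi\big(X_n[\,|X_j|+v\,]\big)-\Phi(X_j)\Big|\le\max_{k\le m}\big|\Phi(X_j^{-1}X_{j+k})-1\big|+O_{R,R_0}(L^{-1/2}).$$
In all other cases the left side is at most $2$. By Proposition \ref{char}(2), the upper limit in the lemma is at most
$$100\zeta+4\,\P(K_0>R_0)+\frac8\ell\,\E[G\mathbf 1_{G>R}].$$
Let $R\to\infty$ and then $R_0\to\infty$.
\end{proof}

\subsection*{Proof of Proposition \ref{read}.}
We may assume $\eta<1$. Take $\zeta=\eta/500$ and $V$ as in Lemma \ref{window}. Let $u$ be uniform on $\{0,\dots,V-1\}$ and independent of the walk. For $0\le j\le N$, put
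$$d_j=|X_{jL}|-j\lfloor\ell L\rfloor,\qquad a_j=\Big\lceil\frac{d_j-u}V\Big\rceil,\qquad s_j=j\lfloor\ell L\rfloor+u+Va_j .$$
Note that $a_0=0$. We take $\Theta=(u,a_1,\dots,a_N)$.

Each $s_j$ is a function of $\Theta$. Given the walk, $s_j-|X_{jL}|$ is uniform on $\{0,\dots,V-1\}$. By Lemma \ref{window} and Proposition \ref{char}(1), the $L^2$-distance from $Z_j$ to
$$\Phi(X_n[s_j])\,\overline{\Phi(X_n[s_{j-1}])}-\E\Phi(X_L)$$
is at most $20\sqrt\zeta+o(1)$ as $L\to\infty$, uniformly in $j$ and $n$. This is less than $\sqrt\eta$ for large $L$. The displayed variable is a function of $(X_n,\Theta)$, so the second assertion follows.

For the entropy, put $\Delta_j=|X_{jL}|-|X_{(j-1)L}|-\ell L$. The triangle inequality gives $\E\Delta_j^+\le\E\big||X_L|-\ell L\big|$. Subadditivity gives $\sum_j\E\Delta_j=\E|X_{NL}|-\ell NL\ge0$. Therefore
$$\frac1N\sum_{j=1}^N\E|d_j-d_{j-1}|\le2\,\E\big||X_L|-\ell L\big|+1=o(L).$$
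For an integer $d$, the quantity $\lceil(d-u)/V\rceil$ is monotone in $d$, and its mean over $u$ is $d/V$. Hence $\E|a_j-a_{j-1}|=\E|d_j-d_{j-1}|/V$. By \eqref{gibbs}, for every $t>0$,
$$H(\Theta)\le\log V+\sum_{j=1}^NH(a_j-a_{j-1})\le\log V+N\Big(t\,\frac{o(L)}V+\log\sum_{m\in\Z}e^{-t|m|}\Big).$$
This is at most $\eta N$ if we choose $t$, then $L$, then $n$ large. \qed

\section{Correlations in tubes}\label{sec:tubes}

In this section we prove Theorem \ref{main3}(1), so $S$ and $\supp\mu$ are finite. Rescale $\varphi$ so that $|\varphi|\le1$ on $\supp\mu$. Put $\sigma_\varphi^2=\E\varphi(x_1)^2>0$ and $b=\max_{x\in\supp\mu}|x|$. The constants $c,C,C_i>0$ below do not depend on $\rho$, $L$ or $n$.

We use two known deviation estimates: for all $g\in\Ga$, $k\ge0$ and $R\ge0$,
\begin{equation}\label{dev}
\P\big((g\cdot X_k)_e\ge R\big)\le Ce^{-cR}\quad\text{and}\quad\P(|X_k|\le ck)\le Ce^{-ck}.
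\end{equation}
See \cite[Section 2]{BMSS23} and \cite[Theorem 1.2]{MT18} respectively. Since $|gX_k|=|g|+|X_k|-2(g^{-1}\cdot X_k)_e$, after changing the constants we also have
\begin{equation}\label{away}
\P\big(|gX_k|\le|g|+ck\big)\le Ce^{-ck}.
\end{equation}
Fix an integer $C_1\ge\max(1/c,2/\ell)$, with $c$ as in \eqref{away}. Let $M_k=\max_{0\le i\le k}|X_i|$.

\begin{lemma}\label{clock}
For $0\le k\le l$, we have $\E\big(M_l-M_k-\ell(l-k)\big)^2\le C(l-k+1)$.
\end{lemma}

\begin{proof}
For $i\le k$ and $R\ge0$, the event $|X_i|-|X_k|\ge R$ requires $k-i\ge R/b$, and it has probability at most $Ce^{-c(k-i)}$ by \eqref{away}. Summing over $i$ shows that $M_k-|X_k|$ is bounded in $L^2$. By \eqref{dev}, so is $|X_l|-|X_k|-|X_k^{-1}X_l|$. It remains to show that $\E(|X_m|-\ell m)^2\le C(m+1)$.

The last $L^2$-bound shows that $\E|X_m|$ is additive up to a bounded error, so $\E|X_m|=\ell m+O(1)$. It also shows that $|X_m|-|X_{i-1}|-|X_i^{-1}X_m|$ is bounded in $L^2$. Hence resampling $x_i$ changes $|X_m|$ by $O(1)$ in $L^2$. The Efron--Stein inequality now gives $\Var|X_m|\le Cm$, as in \cite{MS20}.
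\end{proof}

\subsection*{Increments between first passage times.}
Let $L$ be a large even integer and let $n=NL^2$. For $1\le k\le n$, put $J_k=\lfloor M_{k-1}/L\rfloor$. Let $\chi_k=1$ if $k$ is among the first $C_1L$ indices at which $J$ takes the value $J_k$, and let $\chi_k=0$ otherwise. Both $J_k$ and $\chi_k$ depend only on $x_1,\dots,x_{k-1}$. With $r=bn/L$, define $Z\in\R^r$ by
$$Z_j=\sum_{k\le n:\,J_k=j}\chi_k\,\varphi(x_k),\qquad0\le j<r .$$
Primes will denote the same objects for the second walk.

\begin{lemma}\label{Z}
The vector $Z$ is $C_1L$-subgaussian, and
$$\E|Z|^2\le n,\qquad\E\big|Z-\E[Z\mid X_n]\big|^2\le Cn/L .$$
\end{lemma}

\begin{proof}
The sum $\langle v,Z\rangle=\sum_k\chi_kv_{J_k}\varphi(x_k)$ is a martingale transform with $\sum_k\chi_kv_{J_k}^2\le C_1L|v|^2$. Applying Hoeffding's lemma at each step gives the first assertion. Orthogonality of martingale differences gives the second.

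Let $\tau_j$ be the minimum of $n$ and the first time $k$ with $|X_k|\ge jL$. Then $J_k=j$ exactly when $\tau_j<k\le\tau_{j+1}$. So $Z_j$ differs from $\varphi(X_{\tau_{j+1}})-\varphi(X_{\tau_j})$ by at most $(\tau_{j+1}-\tau_j-C_1L)^+$. This is bounded in $L^2$, since \eqref{away} and the strong Markov property give $\P(\tau_{j+1}-\tau_j>m)\le Ce^{-cm}$ for $m\ge C_1L$.

If $M_n<jL$, then $X_{\tau_j}=X_n=X_n[jL]$. Otherwise, by \eqref{close},
$$\dist\big(X_{\tau_j},X_n[jL]\big)\le2(e\cdot X_n)_{X_{\tau_j}}+b+\delta,$$
which is bounded in $L^2$ by \eqref{dev} and the strong Markov property. As $\varphi$ is Lipschitz, $Z_j$ is at bounded $L^2$-distance from $\varphi(X_n[(j+1)L])-\varphi(X_n[jL])$, a function of $X_n$. Summing over $j$ finishes the proof.
\end{proof}

\subsection*{A random tube.}
For $0\le i\le N$, put $p_i=\lfloor M_{iL^2}/L\rfloor$ and $p_i'=\lfloor M'_{iL^2}/L\rfloor$. Given an integer $R$, let $A_{jj'}=1$ if there is $0\le i<N$ such that
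\begin{equation}\label{tube}
p_i<j\le p_{i+1},\qquad p_i'<j'\le p_{i+1}',\qquad|(j-p_i)-(j'-p_i')|\le R,
\end{equation}
and let $A_{jj'}=0$ otherwise. Each row and each column of $A$ has at most $2R+1$ non-zero entries, so $\|A\|\le2R+1$. By Lemma \ref{clock}, the integers $p_{i+1}-p_i-\lfloor\ell L\rfloor$ are bounded in $L^2$, and likewise with primes. Thus \eqref{gibbs} gives
\begin{equation}\label{HA}
H(A)\le CN=Cn/L^2 .
\end{equation}

\begin{lemma}\label{corr}
There is $R$, independent of $\rho$, such that for all large $L$ and all $N$,
$$\E\langle Z,AZ'\rangle\ge\e\sigma_\varphi^2n/4 .$$
\end{lemma}

\begin{proof}
We have
$$\langle Z,AZ'\rangle=\sum_{k,l\le n}\chi_k\chi_l'A_{J_kJ'_l}\,\varphi(x_k)\varphi(y_l).$$
Let $\mathcal F_t$ be generated by the first $t$ steps of both walks. The event $\{p_i<J_k\}$ is empty if $iL^2\ge k-1$. Otherwise this event and the pair $(p_i,p_i')$ are $\mathcal F_{k-1}$-measurable. The same holds for $\{p_i'<J_l'\}$ with $l$ in place of $k$. By \eqref{tube}, $A_{J_kJ_l'}$ is therefore $\mathcal F_{\max(k,l)-1}$-measurable. So the terms with $k\ne l$ have mean zero. Since $\E\varphi(x_k)\varphi(y_k)=\e\sigma_\varphi^2$,
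$$\E\langle Z,AZ'\rangle=\e\sigma_\varphi^2\sum_{k\le n}\P\big(\chi_k=\chi_k'=A_{J_kJ_k'}=1\big).$$

Suppose that $(i+\frac12)L^2<k\le(i+1)L^2$. Then $J_k\le p_{i+1}$ and $J_k'\le p_{i+1}'$. By Lemma \ref{clock}, both $J_k-p_i$ and $J_k'-p_i'$ are at bounded $L^2$-distance from $\ell(k-1-iL^2)/L$, which is at least $\ell L/2$. By Chebyshev's inequality, $\P(A_{J_kJ_k'}=1)\ge3/4$ once $R$ and $L$ are large.

If $\chi_k=0$, then $M_{k-1}-M_{k-1-C_1L}<L$. As $C_1\ell\ge2$, this has probability $O(1/L)$ by Lemma \ref{clock}. The same holds for $\chi_k'$. So for half of the indices $k$, the probability in the sum is at least $1/2$.
\end{proof}

\subsection*{Proof of Theorem \ref{main3}(1).}
Let $\e>0$. We apply Lemma \ref{test} with $U=X_n$, $U'=Y_n$, $\kappa=2R+1$ and $s=C_1L$. Then $\kappa sr=C_2n$ for a constant $C_2\ge1$. By \eqref{cs} and Lemmas \ref{Z} and \ref{corr},
$$\E\langle\hat Z,A\hat Z'\rangle\ge\frac{\e\sigma_\varphi^2n}4-\frac{Cn}{\sqrt L}\ge\frac{\e\sigma_\varphi^2n}8,$$
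provided that $\e^2L$ exceeds a large constant. So we may take $\gamma=\e\sigma_\varphi^2/(8C_2)$. With \eqref{HA}, this gives
$$\frac1nI(X_n;Y_n)\ge\frac{c\,\e^2}L-\frac C{L^2}.$$
Take $L=2\lceil C_3\e^{-2}\rceil$ with $C_3$ large. The right side is then at least a positive constant times $\e^4$. Let $N\to\infty$ and use \eqref{rate}. \qed

\section{The upper bound}\label{sec:upper}

We now prove Theorem \ref{main3}(2), which uses no geometry. The gap is at most $h(\mu)$ and vanishes at $\e=0$, so we may assume that $\e>0$ is small.

\subsection*{Erasing trivial steps.}
Let $\alpha=\mu_k$, and let $\beta$ be the $k$-th convolution power of $\pi^\rho$. Put $q=\alpha(e)/2$ and $\lambda=(\alpha-q\delta_e)/(1-q)$. Then $\lambda$ is a probability measure with the same finite support as $\alpha$. The signed measure $\beta-\alpha\otimes\alpha$ is supported in $(\supp\lambda)^2$, has norm $O(\e)$, and has zero marginals. So we can write
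$$\beta-\alpha\otimes\alpha=(1-q)^2f\cdot\lambda\otimes\lambda,$$
where $|f|\le C\e<1$ and $f$ has $\lambda$-mean zero in each variable. Put $\chi=\int f^2\,d(\lambda\otimes\lambda)=O(\e^2)$. We have
$$\beta=q^2\,\delta_e\otimes\delta_e+q(1-q)(\delta_e\otimes\lambda+\lambda\otimes\delta_e)+(1-q)^2(1+f)\,\lambda\otimes\lambda .$$

Thus $n$ steps of the $\beta$-walk can be generated as follows. At each time, mark each of the two coordinates independently with probability $1-q$. An unmarked coordinate makes the step $e$. If just one coordinate is marked, its step has law $\lambda$. If both are marked, their steps have joint law $(1+f)\lambda\otimes\lambda$.

Let $U=(u_1,\dots,u_m)$ and $U'=(u_1',\dots,u'_{m'})$ list the marked steps of the two coordinates, without their times. These lists determine the endpoints, so
\begin{equation}\label{dp}
I(X_{kn};Y_{kn})\le I(U;U').
\end{equation}
Let $\M$ be the set of pairs $(a,a')$ such that $u_a$ and $u'_{a'}$ were drawn at the same time. Let $\tilde\M$ be an independent copy of $\M$.

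\begin{lemma}\label{second}
We have $I(U;U')\le4\log(n+1)+\log\E(1+\chi)^{\#(\M\cap\tilde\M)}$.
\end{lemma}

\begin{proof}
The lengths $m$ and $m'$ are independent. Given its length, each list on its own has independent entries of law $\lambda$. So the density of $(U,U')$ with respect to the product of its marginals is
$$\Lambda=\E_\M\Big[\prod_{(a,a')\in\M}\big(1+f(u_a,u'_{a'})\big)\ \Big|\ m,m'\Big],$$
where only the marks are averaged.

To integrate $\Lambda^2$, regard two such sets $\M,\tilde\M$ as the edges of a bipartite multigraph. Its degrees are at most $2$. Each set is the graph of an increasing partial injection, and so is $\tilde\M^{-1}\circ\M$, whose periodic points are therefore fixed. Hence every component is a path or a double edge. Integrating successively from an end, a path contributes the factor $1$, because $f$ has mean zero in each variable. A double edge contributes $1+\chi$.

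Let $p(m,m')$ be the probability of the lengths $m,m'$. Removing the conditioning on the lengths from both copies, we obtain
$$\int\Lambda^2\,d\lambda^{\otimes(m+m')}\le p(m,m')^{-2}\,\E(1+\chi)^{\#(\M\cap\tilde\M)} .$$
By Jensen's inequality, $\int\Lambda\log\Lambda\le\log\int\Lambda^2$. Average over $m,m'$ and use $H(m,m')\le2\log(n+1)$.
\end{proof}

\subsection*{Proof of Theorem \ref{main3}(2).}
Continue the marking for all time. This extends $\M$ to the range $\M_\infty$ of a renewal process in $\Z_{>0}^2$. Put $\mathsf u(z)=\P(z\in\M_\infty)$. If $T_a$ and $T'_{a'}$ are the times of the $a$-th and $a'$-th marks in the two coordinates, then $\mathsf u(a,a')=\P(T_a=T'_{a'})$. Since $T_a$ is a sum of $a$ independent non-constant geometric variables,
$$\sum_{a'}\mathsf u(a,a')\le1\quad\text{and}\quad\mathsf u(a,a')\le\max_i\P(T_a=i)\le Ca^{-1/2}.$$
Hence for all $t>0$,
$$\Sigma(t):=\sum_{a,a'\ge1}\mathsf u(a,a')^2e^{-ta}\le C\sum_{a\ge1}a^{-1/2}e^{-ta}\le C't^{-1/2}.$$

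Expand $(1+\chi)^{\#(\M\cap\tilde\M)}$ as a sum over subsets of $\M\cap\tilde\M$. A chain $z_1<\dots<z_j$ lies in $\M_\infty$ with probability $\prod_i\mathsf u(z_i-z_{i-1})$, where $z_0=0$. Every point of $\M$ has first coordinate at most $n$. It follows that
$$\E(1+\chi)^{\#(\M\cap\tilde\M)}\le e^{tn}\sum_{j\ge0}\big(\chi\,\Sigma(t)\big)^j .$$
Since $\chi=O(\e^2)$, we have $\chi\Sigma(t)\le1/2$ for $t=C''\e^4$ with $C''$ large. Then \eqref{dp} and Lemma \ref{second} give
$$I(X_{kn};Y_{kn})\le C''\e^4n+4\log(n+1)+\log2 .$$
Divide by $kn$ and use \eqref{rate}. \qed

\end{document}
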